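# Planar models and a bijective count for $m$-Tamari intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang gave direct bijections between Tamari intervals and two families of planar maps, and asked for an extension to $m$-Tamari intervals. For every $m$, we give a direct bijection between $m$-Tamari intervals and a family of $(m+2)$-regular bipartite plane graphs. We deduce a bijective proof of the formula of Bousquet-Mélou, Fusy and Préville-Ratelle for the number of intervals. We also prove, for every $m$, the conjecture of Bousquet-Mélou and Chapoton relating greedy $m$-Tamari intervals to planar constellations.

## 1. Introduction

Fix $m\ge1$ and put $k=m+1$. We read words in $U$ and $D$ as paths, where $U$ raises the height by $m$ and $D$ lowers it by $1$. A *Dyck path* goes from height $0$ to height $0$ and stays nonnegative. Its *size* is its number of letters $U$. Its *returns* are its steps ending at height $0$, and they cut it into *prime factors*.

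The *$m$-Tamari order* is generated by the moves $DX\to XD$, where $X$ is the shortest nonempty Dyck factor following the letter $D$. Taking the longest such factor gives Dermenjian's *greedy* order [De]. An *interval* is a pair $P\le Q$.

### Previous results

Bousquet-Mélou, Fusy and Préville-Ratelle [BFP] proved that the number of $m$-Tamari intervals of size $n$ is

$$I_n=\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}.\tag{1}$$

Their proof guesses and checks the solution of a functional equation, and they asked for a bijective proof.

For $m=1$, formula (1) is due to Chapoton [Ch] and is understood bijectively. There are bijections with triangulations [BB] and with blossoming trees [FFN]. Fang [F1] linked intervals, triangulations and bridgeless maps by direct bijections, and asked for a natural planar family for general $m$.

For $m\ge2$, the best previous results are the following.

- The bijections of [FP, FH] embed $m$-Tamari intervals in nonseparable maps or simple quadrangulations. The image is described through a canonical tree or orientation.
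- Burcroff, Lee and Mou [BLM] give bijections with "$m$-leafy trees" and with tight gradings. They rederive (1) by solving a simpler functional equation.
- Bousquet-Mélou and Chapoton [BC] proved by computation that greedy intervals are equinumerous with planar constellations. They conjectured a refinement by ascents and face degrees [BC, Conjecture 6.1]. Biane and Fang [BF] proved it for $m=1$ and left $m\geq 2$ open.

Biane and Fang also record that neither a combinatorial proof of (1) nor a natural family of planar maps counted by (1) was known.

### New results

We consider finite plane multigraphs up to orientation-preserving homeomorphism of the plane. A *hole* of a face is a connected component of the graph whose outer boundary lies on that face.

**Definition.** A *nest* of size $n$ is an $(m+2)$-regular plane multigraph, not necessarily connected, properly coloured with $n$ black and $n$ white vertices, such that:

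1. the outer boundary of every component has length $2$;
2. every face, including the unbounded one, has at most one hole.

A *$j$-nest* is a nonempty graph defined in the same way, except that the outer boundary of the outermost component has length $2j$ and has a marked black corner. Thus $1$-nests are nonempty nests.

For example, let $n=2$. There are $m+1$ nests made of two concentric bundles of parallel edges. There are $\binom{m+1}2$ connected ones, each a $4$-cycle with multiple edges. The total is $\binom{m+2}2=I_2$.

**Theorem 1.** For all $m,n\ge1$, there is a direct bijection between $m$-Tamari intervals of size $n$ and nests of size $n$. More generally, for $j\ge1$, the intervals of size $n$ whose lower path has at least $j$ returns are in bijection with $j$-nests of size $n$.

As in [F1], the bijection labels a tree by explicit formulas and then closes it into a plane graph. For $m=1$, it adds cubic nests to the families linked in [F1]. Section 4 gives a version with connected maps.

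**Theorem 2.** There is an explicit bijection between

- pairs formed by an $m$-Tamari interval of size $n$ and an integer in $\{0,\dots,mn\}$, and
- sequences of $m+1$ complete $(m+1)^2$-ary plane trees with $n$ internal vertices in total.

By the cycle lemma, there are $\frac{k}{k^2n+k}\binom{k^2n+k}{n}=\frac kn\binom{k^2n+m}{n-1}$ such sequences. So Theorem 2 proves (1) bijectively.

An *ascent* is a maximal run of letters $U$. Constellations are defined in Section 2.

**Theorem 3.** For all $m,n\ge1$, greedy intervals $[P,Q]$ of size $n$ are in bijection with rooted constellations of size $n$. The length of the first ascent of $Q$ becomes the weight of the root face. The lengths of the other ascents become the weights of the other light faces.

This proves [BC, Conjecture 6.1] in full. The bijections of Theorems 2 and 3 are recursive.

## 2. Constellations and charged trees

### Three forms of a constellation

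A *constellation* is a connected map on the sphere whose faces are properly coloured dark and light. Every dark face has degree $k$. Every light face has degree $ki$ for some integer $i$, its *weight*. The *size* is the number of dark faces.

Our constellations are rooted at a corner of a light face, the *root face*. The other light faces are *inner*. We include the map with one vertex and no edge, whose root face has weight $0$.

Orient each edge with its dark face on the right. All face degrees are multiples of $k$. Hence the vertices have a unique colouring by $\mathbb Z/k$ in which the root vertex has colour $0$ and the colour increases by $1$ along each edge.

We use two standard reformulations (see [BS1]).

**Star form.** Put a new vertex, a *star*, in each dark face, join it to the $k$ corners of that face, and erase the old edges. Call the old vertices *points*. We obtain a bipartite map in which stars have degree $k$ and faces of weight $i$ have degree $2ki$.

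**Regular form.** Suppose the size is positive. Put a new vertex of colour $m+1$ in each light face. Replace each edge from colour $m$ to colour $0$ by a path of length two through the new vertex on its left. Every face now has degree $m+2$, with the colours $0,\dots,m+1$ in cyclic order.

Conversely, a face-bicoloured planar map with all faces of degree $m+2$ has such a colouring, unique up to cyclic shift. To invert the construction, draw in each dark face the chord cutting off colour $m+1$, and delete the vertices of that colour.

The dual map is connected, bicoloured and $(m+2)$-regular. Its faces correspond to the vertices and the light faces of the constellation. A light face of weight $j$ becomes a face of degree $2j$. This gives the following.

**Fact 4.** For $j\ge1$, constellations of size $n$ whose root face has weight $j$ correspond to connected $j$-nests of size $n$. The vertices and inner faces of the constellation correspond to the bounded faces of the nest. By Euler's formula there are $mn+1$ of them.

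### Removing one edge

Let $\mathcal M$ be the set of constellations in star form. For $0\le r\le k$, let $\mathcal M_r$ be the set of connected planar maps, bipartite between points and stars, such that:

- the root is a corner of a star of degree $r$;
- all other stars have degree $k$;
- all non-root faces have degree divisible by $2k$.

Summing face degrees shows that the root face has degree $2r+2k\alpha$ for an integer $\alpha\ge0$. For $M\in\mathcal M$, let $\alpha(M)$ be the weight of the root face. The next lemma is the decomposition of [F2, Section 4.1].

**Lemma 5.** There are bijections

$$\mathcal M\cong\{\text{point}\}\sqcup\mathcal M_k,$$

$$\mathcal M_{r+1}\cong(\mathcal M_r\times\mathcal M)\sqcup\{(M,f):M\in\mathcal M_r,\ 1\le f\le\alpha(M)\}\qquad(0\le r<k).$$

Passing from $\mathcal M_k$ to $\mathcal M$ increases $\alpha$ by $1$. On $\mathcal M_r\times\mathcal M$ the values of $\alpha$ add. The pair $(M,f)$ gives a map with value $\alpha(M)-f$ and one new inner face, of weight $f$. All existing inner faces are preserved.

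*Proof.* For the first bijection, move the root corner of a map in $\mathcal M_k$ one step forward along the root face.

For the second, delete the edge by which the tour of the root face returns to the root corner. If it is a bridge, we get a map in $\mathcal M_r$ and a constellation, rooted where the edge was attached. Otherwise an inner face, of some weight $f$, merges with the root face, and $\alpha$ increases by $f$.

The first case is inverted by adding the bridge. To invert the second, walk $2kf-1$ steps backward from the root corner and join the corner reached to the root corner. The corner reached is at a point, since the number of steps is odd. The walk is shorter than a full tour, since $f\le\alpha(M)$. ∎

### Charged trees

In a *$k$-ary tree*, every vertex is either a leaf or a *node* $v$ with ordered children $v_0,\dots,v_m$. A *charged tree* is a $k$-ary tree with an integer label $a(v)$ on each vertex, nonnegative at the root, such that:

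- **(T1)** $a(v)\le0$ for every leaf $v$;
- **(T2)** $a(v_0)+\dots+a(v_l)\ge0$ for every node $v$ and $0\le l<m$;
- **(T3)** $a(v_0)+\dots+a(v_m)=\max(a(v),1)-1$ for every node $v$.

It is *pure* if every node has a positive label.

**Proposition 6.** Pure trees with $n$ nodes and root label $j$ are in bijection with constellations of size $n$ whose root face has weight $j$. Leaves labelled $0$ correspond to vertices. Leaves labelled $-f<0$ correspond to inner faces of weight $f$.

*Proof.* Traverse the tree in postorder. A leaf labelled $0$ becomes a point. A node $v$ becomes a star, whose edges are added one at a time as in Lemma 5.

- If $a(v_l)\ge0$, the $l$-th edge is a bridge to the constellation built from $v_l$.
- If $v_l$ is a leaf labelled $-f<0$, the $l$-th edge closes a face of weight $f$.

The successive values of $\alpha$ are the sums $a(v_0)+\dots+a(v_l)$. The only constraint in Lemma 5 is that they be nonnegative. The resulting constellation has root weight $1+\sum_l a(v_l)=a(v)$. So Lemma 5 shows that every constellation is built exactly once. ∎

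## 3. Proof of Theorem 1

Number the letters $U$ of a Dyck path $P$ from $1$ to $n$. The $i$-th one begins a unique factor

$$U\,P_{i,0}\,D\,P_{i,1}\,D\cdots P_{i,m-1}\,D\,P_{i,m},$$

where the $P_{i,l}$ are Dyck paths and $P_{i,m}$ is as long as possible. This defines the $k$-ary tree of $P$, in which the subtrees below node $i$ are the trees of $P_{i,0},\dots,P_{i,m}$.

For $l<m$, let $E_{i,l}(P)$ be the set of numbers of the letters $U$ in $P_{i,0},\dots,P_{i,l}$. It is a possibly empty set of consecutive integers starting at $i+1$. We use the criterion

$$P\le Q\iff E_{i,l}(P)\subseteq E_{i,l}(Q)\quad\text{for all }i\text{ and all }l<m.\tag{2}$$

This is [BFP, Propositions 4 and 5]: after each $U$ is replaced by $m$ unit up steps, the order compares the lengths of the excursions starting at corresponding up steps.

For $l<m$, let $s_{i,l}$ be the number of returns of $P_{i,l}$, and put $s_i=\sum_{l<m}s_{i,l}$. The next lemma adapts the encoding by closed flows in [CCP].

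**Lemma 7.** Fix $Q$. The map $P\mapsto(s_{i,l})$ is a bijection from $\{P:P\le Q\}$ onto the arrays of nonnegative integers satisfying

$$s_{i,0}+\dots+s_{i,l}\le\sum_{h\in E_{i,l}(Q)}(1-s_h)\qquad\text{for all }i\text{ and all }l<m.\tag{3}$$

The number of returns of $P$ is $\sum_{h=1}^n(1-s_h)$.

*Proof.* A Dyck path $P$ is equivalent to a plane forest on $1,\dots,n$, numbered in preorder, in which the children of each vertex are divided into $m$ consecutive, possibly empty groups. Group $l$ of vertex $i$ consists of the first letters of the prime factors of $P_{i,l}$, so it has size $s_{i,l}$. The trees of the forest correspond to the prime factors of $P$. This proves the last assertion.

The forest is rebuilt from its array by processing $i=n,\dots,1$. Vertex $i$ takes the first $s_i$ trees of the current forest as its subtrees and becomes the root of the new first tree. An array comes from a path exactly when there are always enough trees.

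Suppose that all steps $h>i$ have succeeded and satisfy the inclusions in (2). Put $E=E_{i,l}(Q)$. The descendants of any $h\in E$ lie in $E_{h,m-1}(Q)\subseteq E$. Since $E$ is an initial segment of $\{i+1,\dots,n\}$, it is the union of the first few trees of the current forest. The number of these trees is $\sum_{h\in E}(1-s_h)$.

The set $E_{i,l}(P)$ must be the union of the first $s_{i,0}+\dots+s_{i,l}$ trees. These trees exist and lie in $E$ exactly when (3) holds for $(i,l)$. Downward induction on $i$ completes the proof. ∎

Fix $j\ge1$ and work on the $k$-ary tree of $Q$. For a vertex $v$, let $\rho(v)$ be the sum of $1-s_h$ over all nodes $h$ in the subtree rooted at $v$. In particular $\rho=0$ at leaves. Define

$$a(\text{root})=j,\qquad a(v_l)=\rho(v_l)-s_{v,l}\quad(l<m),\tag{4}$$

and define the labels $a(v_m)$ from the top down by (T3).

**Proposition 8.** This is a bijection from intervals of size $n$ whose lower path has at least $j$ returns onto charged trees with $n$ nodes and root label $j$.

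*Proof.* First ignore all inequalities. Then (4) is a bijection between integer arrays $s$ and integer labellings with root label $j$ satisfying (T3). Indeed, $s$ is recovered from the bottom up by $s_{v,l}=\rho(v_l)-a(v_l)$.

Condition (3) is exactly (T2). Assume it holds. For each node $v$ we have

$$\rho(v)=1+\sum_{l<m}a(v_l)+\rho(v_m).\tag{5}$$

By induction, $\rho(v)\ge1$ at every node. Put $x=\rho-a$. From (5) and (T3),

$$x(v_m)=\rho(v)-\max(a(v),1)=\min\bigl(x(v),\rho(v)-1\bigr).$$

Hence $x(v_m)\ge0$ if and only if $x(v)\ge0$.

The edges from nodes to their last children partition the vertices into chains. Each chain ends at a leaf, where $x=-a$. It starts either at the root, where $x=\rho(\text{root})-j$, or at a vertex $v_l$ with $l<m$, where $x=s_{v,l}$.

So (T1) holds if and only if all $s_{v,l}$ are nonnegative and $\rho(\text{root})\ge j$. Now apply Lemma 7. ∎

*Proof of Theorem 1.* Take a charged tree with root label $j$. Cut it at every node $v$ with $a(v)\le0$: leave a leaf labelled $a(v)$ in its place, and give the detached piece root label $1$.

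The conditions on the children of $v$ are the same for the label $1$ as for any nonpositive label. So the pieces are arbitrary pure trees, the first with root label $j$ and the others with root label $1$. Each leaf of a piece carries at most one further piece.

By Proposition 6 and Fact 4, each piece becomes a connected plane graph whose bounded faces correspond to its leaves. Draw each piece inside the face corresponding to the leaf that carries it. This produces every $j$-nest exactly once. Together with Proposition 8, it proves the theorem. ∎

In this bijection, nodes correspond to black vertices, and the leaves of the uncut tree correspond to faces without a hole. The chains in the proof of Proposition 8 therefore give, for each nest, a canonical bijection

$$\{\text{faces without a hole}\}\cong\{*\}\sqcup\bigl(\{\text{black vertices}\}\times\{0,\dots,m-1\}\bigr).\tag{6}$$

This also holds for the empty nest. The left-to-right order of the leaves numbers these faces $0,\dots,mn$.

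## 4. A version with connected maps

Consider a connected planar map, bipartite between points and stars, and rooted at a corner of a point. Each star has degree $k$, and its edges are numbered $0,\dots,m$ clockwise. Call an edge a *graft* if it is numbered $0$ and its deletion separates its star from the root.

The map is a *grafted constellation* if all edges at the root point are grafts and, at every point, all edges other than grafts have the same number.

**Corollary 9.** The $m$-Tamari intervals of size $n$ are in bijection with grafted constellations having $n$ stars.

*Proof.* Every non-root point has an edge that is not a graft, namely the first edge of a shortest path to the root. Call its number the colour of the point. Give the root colour $0$.

Detach all edges at the root except the first, and all grafts at points of nonzero colour. Call the remaining component of the root the *core*, and let $n_0$ be its number of stars. At each point of the core all edges have the same number. So the core is a constellation whose root point has degree $1$ in the star form.

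The detached parts are arbitrary grafted constellations. There is one at each of the $mn_0$ corners of nonzero colour in the core, and one at the root.

In the regular form, the root point becomes a face of degree $2$. Taking it as the outer face identifies cores with connected nests of size $n_0$, which have $mn_0+1$ bounded faces. Match these faces with the $mn_0+1$ attachment places in a fixed order, such as the order of a depth-first search from the root. Doing the same in all detached parts gives a bijection with nests. ∎

## 5. Proof of Theorem 2

### Opening a component into an unrooted tree

A *polygon tree* is a disc made by gluing polygons along sides in a tree pattern, always dark to light, subject to these rules.

- There is at least one dark polygon, and every dark polygon has $k$ sides.
- Every light polygon has $ki$ sides for some $i\ge1$, and exactly $i+1$ of them are glued.
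- Sides are oriented with dark on the right and light on the left. The vertices are coloured by $\mathbb Z/k$, and the colour increases by $1$ along each side.

Unglued sides are *free*. The *sites* are the light polygons and the free dark sides.

Polygon trees are dual to a special case of the blossom trees of Bousquet-Mélou and Schaeffer [BS2]. We prove the form of their closure that we need.

**Lemma 10.** Connected nests of size $n\ge1$ are in bijection with polygon trees having $n$ dark polygons. Black vertices correspond to dark polygons, and bounded faces correspond to sites.

*Proof.* By Fact 4, consider a constellation with root vertex $o$ and root face $F$ of weight $1$. Let $\tau$ be a spanning tree whose edges are directed away from $o$. The other edges form a dual spanning tree, which we root at $F$. Call $\tau$ *good* if every light face of weight $i$ has exactly $i$ children in this dual tree.

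*Step 1: there is exactly one good tree.* Let $d$ be the directed distance from $o$. For an edge $u\to v$, the difference $d(v)-d(u)$ is at most $1$ and is congruent to $1$ modulo $k$. It is at least $-m$, as we see by going around the dark face. So it equals $1$ or $-m$, and we call the edge *short* or *long* accordingly. A face of degree $ki$ has exactly $i$ long edges.

We claim that $\tau$ is good if and only if:

> $(\ast)$ all edges of $\tau$ are short, and every other short edge is the parent edge of its light face.

Suppose $\tau$ is good. Give the value $-m$ to the parent edges of dark faces and the value $1$ to all other edges. The sum around each face is $0$. So these values are the increments of a function $h$ on the vertices, with $h(o)=0$. All increments are at most $1$, so $h\le d$. They equal $1$ along $\tau$, so $h\ge d$. Thus the long edges are exactly the parent edges of dark faces, and $(\ast)$ follows.

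Conversely, under $(\ast)$ the parent edge of each dark face is its unique long edge. The children of a light face then correspond to its long edges, so $\tau$ is good.

Now construct $\tau$ by increasing distance. Suppose its part $\tau_r$ on the vertices at distance at most $r$ has been chosen, and let $d(v)=r+1$. Walk around $\tau_r$ from the root corner, keeping its complement on the left. This orders the short edges entering $v$.

Any two of these edges form a cycle with $\tau_r$. The side of this cycle containing $F$ lies to the left of the earlier edge and to the right of the later one. In the dual tree, the child across a non-tree edge is the face on the side of its cycle away from $F$. Light faces lie on the left. So $(\ast)$ holds for the edges entering $v$ exactly when $\tau$ uses the earliest short one. This proves existence and uniqueness.

*Step 2: cutting and gluing.* Cut the sphere along the good tree. Follow the boundary of the resulting disc from the root corner, with the disc on the left. Write an opening parenthesis for each light side and a closing one for each dark side. Since $\tau$ is directed away from $o$, this word is well parenthesized, and its matched pairs are the two sides of each edge of $\tau$. Conversely, gluing the matched pairs of such a word gives a sphere with a spanning tree directed away from the root.

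The only glued side of $F$ is its long edge, which enters $o$. Removing $F$ leaves a polygon tree with a distinguished free dark side $\varepsilon$, whose head has colour $0$. It remains to show that every polygon tree has exactly one admissible choice of $\varepsilon$.

If its light polygons have weights $i_1,\dots,i_p$, counting glued sides gives $\sum(i_q+1)=n+p-1$. Hence $\sum i_q=n-1$, and free dark sides outnumber free light sides by $k$. Matching parentheses cyclically therefore leaves exactly $k$ dark sides unmatched.

Gluing $F$ to a free dark side replaces that side by $m$ opening parentheses. The word starting with these is well parenthesized exactly when the side was unmatched. The word between consecutive unmatched sides is balanced, so the colours of their heads differ by $1$, always in the same direction. Exactly one of them has its head of colour $0$, as required.

Finally, inner faces become light polygons. Each vertex of the constellation is the head of exactly one edge among $\varepsilon$ and the edges of $\tau$. So vertices correspond to free dark sides. ∎

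Since $\varepsilon$ is canonical, polygon trees have no nontrivial colour-preserving automorphism. We may now regard a nonempty nest as a polygon tree with a possibly empty nest at each site.

### Decomposing marked nests

Below, $\cong$ denotes an explicit size-preserving bijection. Sums are disjoint unions and products are Cartesian products. The symbols $1$ and $t$ denote single objects of sizes $0$ and $1$. We use the following classes.

- $\mathcal N$: nests, including the empty one.
- $\mathcal N^\circ$: nests with a marked face that has no hole.
- $\mathcal N^\bullet$: nests with a marked black vertex.
- $\mathcal S$: polygon trees with a marked site and a nest at every other site.
- $\mathcal Y$: elements of $\mathcal S$ whose marked site is a free dark side with head of a prescribed colour. We call them *branches*. Shifting colours identifies the $k$ choices of colour.
- $\mathcal C$: Dyck paths with a branch attached to each $U$.
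- $\mathcal R$: paths from height $0$ to height $0$ that are empty or start with $D$, with a branch attached to each $U$.

The size is always the total number of dark polygons, including those in attached nests and branches.

Consider the site lying across a given side of a dark polygon. It is either that side itself, if the side is free, or a light polygon with $ki$ sides. In the second case, read its sides starting with the given one. Write $D$ for the given side and for the free sides, and write $U$ for the $i$ other glued sides. Each $U$ carries a branch, and we obtain an arbitrary nonempty element of $\mathcal R$.

Including the nest at the site, what lies across the side is thus an arbitrary element of $\mathcal N\mathcal R$. Consequently,

$$\mathcal Y\cong t(\mathcal N\mathcal R)^m.\tag{7}$$

We also have

$$\mathcal N^\circ\cong1+\mathcal S\,\mathcal N^\circ,\qquad
\mathcal N^\bullet\cong\mathcal N^\circ\,t(\mathcal N\mathcal R)^k,\qquad
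\mathcal N^\circ\cong\mathcal N+m\,\mathcal N^\bullet.\tag{8}$$

For the first, mark the site of the outermost component that contains the marked face, and remove the nest at that site. For the second, remove the component of the marked vertex together with everything inside it. This leaves a marked face without a hole. The removed part has a marked dark polygon, whose $k$ sides are distinguished by their colours. The third is (6).

**Lemma 11.** There are bijections

$$\mathcal C\cong1+\mathcal Y\mathcal C^k,\qquad
\mathcal R\cong1+m\,\mathcal Y\mathcal C^k\mathcal R,\qquad
\mathcal C^k\cong1+\mathcal S\,\mathcal C^k.$$

*Proof.* Branches travel with their letters $U$ throughout. The first bijection is the factorization of a Dyck path at its first $U$.

For the second, take a nonempty path in $\mathcal R$. Its first step ending at a nonnegative height is a $U$, starting at a height $-c$ with $1\le c\le m$. Cut the part before this step at its last visits to $-1,-2,\dots$. This writes it as $DX_1\cdots DX_c$, where each $X_i$ is a Dyck path read backward.

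After this $U$, the path first reaches $0$ along $m-c$ Dyck paths, each followed by $D$. Next comes a longest Dyck factor. What remains is empty or starts with $D$, so it lies in $\mathcal R$. We have obtained the integer $c$, one branch, $c+(m-c)+1=k$ Dyck paths and an element of $\mathcal R$. All of these can be chosen freely.

For the third, expanding the last nonempty entry of a $k$-tuple by the first bijection gives

$$\mathcal C^k\cong1+(1+\mathcal C+\dots+\mathcal C^m)\,\mathcal Y\mathcal C^k.$$

It therefore suffices to construct a bijection

$$\mathcal S\cong\mathcal Y(1+\mathcal C+\dots+\mathcal C^m).\tag{9}$$

Suppose the marked site is a light polygon with $ki$ sides. Read its sides periodically along their orientation, writing $U$ for glued sides and $D$ for free ones. This gives a bi-infinite path. One turn raises the height by $m(i+1)-(ki-i-1)=k$.

Every step changes the height by $-1$ modulo $k$. We can therefore normalize the height of each vertex to be congruent to minus its colour. Different normalizations differ by whole turns. So the last step starting at a negative height singles out a side of the polygon.

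This step is a $U$ ending at a height $h\in\{0,\dots,m-1\}$. The rest of the turn is a nonnegative path from $h$ to $h+1$ with $i\ge1$ letters $U$. Every such path occurs exactly once, because its periodic continuation stays nonnegative.

Append $D^{h+1}$. We obtain an arbitrary nonnegative path from $h$ to $0$ containing a $U$, since every such path ends with at least $m\ge h+1$ letters $D$. Cutting at first passages turns it into $h+1$ Dyck paths, not all empty.

This accounts for the right side of (9), except for the all-empty tuple in each of its $k$ summands. These $k$ copies of $\mathcal Y$ correspond to the $k$ colours of a marked free dark side. ∎

*Proof of Theorem 2.* By (8) and Lemma 11, both $\mathcal N^\circ$ and $\mathcal C^k$ are in bijection with finite sequences of elements of $\mathcal S$. Hence

$$\mathcal N^\circ\cong\mathcal C^k.\tag{10}$$

Combining (7), (8) and (10) gives $\mathcal N^\bullet\cong\mathcal N\,\mathcal Y\mathcal C^k\mathcal R$. Therefore

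$$\mathcal C^k\cong\mathcal N^\circ\cong\mathcal N+m\,\mathcal N^\bullet
\cong\mathcal N\,(1+m\,\mathcal Y\mathcal C^k\mathcal R)\cong\mathcal N\mathcal R.$$

Substituting in (7) gives $\mathcal Y\cong t\,\mathcal C^{km}$, and so

$$\mathcal C\cong1+\mathcal Y\mathcal C^k\cong1+t\,\mathcal C^{k^2}.$$

This bijection splits a nonempty element of $\mathcal C$ into $k^2$ elements whose total size is smaller by one. Iterating it identifies $\mathcal C$ with complete $k^2$-ary trees. By (10), $\mathcal N^\circ$ is in bijection with sequences of $k$ such trees.

Finally, by Theorem 1 and the numbering of faces following (6), an element of $\mathcal N^\circ$ of size $n$ is an interval together with an integer in $\{0,\dots,mn\}$. ∎

## 6. Proof of Theorem 3

We show that greedy intervals have the same decomposition as in Lemma 5.

A *tree word* is a Dyck path followed by $D$. Tree words are the preorder codes of $k$-ary trees. An *$r$-forest* is a concatenation of $r\ge1$ tree words. Equivalently, it is a word that first reaches height $-r$ at its end.

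Number the nodes (the letters $U$) of a forest $P$ from $1$ to $n$, and give its end the number $n+1$. Let $p_i(P)$ be the number of letters $D$ before $i$. For $i\le n$, let $T_i(P)$ be the tree word starting at node $i$. After a final $D$ is appended to each Dyck path, the greedy moves are $DT_i\to T_iD$.

For two $r$-forests $P,Q$ with $n$ nodes, put $\delta_i=p_i(P)-p_i(Q)$. Note that $\delta_{n+1}=0$. Call $(P,Q)$ *monotone* if all $\delta_i$ are nonnegative and

$$\delta_j\ge\delta_i\quad\text{whenever node }j\text{ lies in }T_i(P).$$

**Lemma 12.** For tree words, $P\le Q$ in the greedy order if and only if $(P,Q)$ is monotone.

*Proof.* A move at $i$ lowers $p_j$ by $1$ for the nodes $j$ of $T_i$ and fixes the other values. It exchanges $T_i$ with the last leaf in the subtree of its left sibling. So no node loses a descendant node.

If $j$ lies in $T_i(P)$, then along a chain from $P$ to $Q$ every move that displaces $i$ also displaces $j$. Thus $P\le Q$ implies monotonicity.

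Conversely, let $(P,Q)$ be monotone with $P\ne Q$, and take the least $i$ with $\delta_i>0$ (compare the canonical chains of [BF]). Then $i>1$ and

$$p_i(P)>p_i(Q)\ge p_{i-1}(Q)=p_{i-1}(P).$$

So a $D$ precedes node $i$ in $P$, and we can move at $i$. This lowers $\delta$ by $1$ on $T_i$, where it was positive.

Every new ancestor relation has its ancestor before $i$, where $\delta=0$. The same holds for every old relation from a node outside $T_i$ to a node inside it. So the pair stays monotone. Induction on $\sum\delta_i$ completes the proof. ∎

Let $\mathcal G_r$ be the set of monotone pairs of $r$-forests. Then $\mathcal G=\mathcal G_1$ is the set of greedy intervals, including the empty interval $(D,D)$. Let $\alpha(P,Q)\ge0$ be the number of letters $U$ at the start of $Q$. Call an ascent of $Q$ *inner* if a $D$ precedes it. Deleting the first $U$ of both words gives

$$\mathcal G\cong\{(D,D)\}\sqcup\mathcal G_k.\tag{11}$$

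This lowers $\alpha$ by $1$ and preserves the inner ascents.

Now take $(P,Q)\in\mathcal G_r$, an integer $0\le c\le\alpha(P,Q)$, and $(A,B)\in\mathcal G$. Require $(A,B)=(D,D)$ unless $c=\alpha(P,Q)$. Define the *insertion* $(P^+,Q^+)$ as follows:

- insert $A$ into $P$ just before node $c+1$, or at the end if $c=n$;
- insert $B$ into $Q$ just after its prefix $U^c$.

**Lemma 13.** For every $r\geq1$, insertion is a bijection from these data onto $\mathcal G_{r+1}$.

*Proof.* **The image lies in $\mathcal G_{r+1}$.** Inserting a tree word into an $r$-forest gives an $(r+1)$-forest. Old nodes keep their values of $\delta$. An inserted node has its value in $(A,B)$ increased by $\pi=p_{c+1}(P)$.

Only the subtrees of nodes $i\le c$ can change. They gain no old node, because insertion lowers all later heights. Every inserted node has $\delta\ge\pi\ge p_i(P)=\delta_i$. So the new pair is monotone.

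**Injectivity.** In a monotone pair, call a node $i\le\alpha$ *bad* if its subtree in the first word is immediately followed by a node or by the end, numbered $j$, with $\delta_j<\delta_i$.

After an insertion, no node $i\le c$ is bad. Suppose one were, with witness $j$. The nodes from $i$ to $c$ and all inserted nodes have $\delta\ge\delta_i$. So $j$ comes after $A$, and $T_i(P^+)$ contains $A$. Deleting $A$ from $T_i(P^+)$ leaves a Dyck path. Hence $T_i(P)$ continues past this factor, and $j$ is a node of $T_i(P)$. This contradicts the monotonicity of $(P,Q)$.

If $(A,B)=(D,D)$, the new value of $\alpha$ is $c$, so there is no bad node.

Otherwise $c=\alpha(P,Q)$, and so $p_{c+1}(Q)>0$. The root of $A$ has $\delta=\pi$. The node or end following $A$ has $\delta=\pi-p_{c+1}(Q)<\pi$. So the root of $A$ is the least bad node.

In both cases the image determines $c$, then $A$ and $B$, and then $(P,Q)$.

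**Surjectivity.** Let $(P,Q)\in\mathcal G_{r+1}$ have $n$ nodes. We first locate $A$ and $B$.

*Case 1: there is no bad node.* Put $c=\alpha(P,Q)$, and let $B$ be the first $D$ of $Q$. We claim that $P$ has a $D$ immediately before $c+1$, and we take it as $A$. This is clear if $c=n$, and it follows from $\delta_1\ge0$ if $c=0$. In the remaining case, its absence would put node $c+1$ in $T_c(P)$ with $\delta_{c+1}<\delta_c$, which is impossible.

*Case 2: the least bad node is $c+1$, with witness $j$.* Put $A=T_{c+1}(P)$ and $B=T_{c+1}(Q)$. In each word, measure heights from the start of node $c+1$. The height just before $h$ in $Q$ is its height in $P$ plus $\delta_h-\delta_{c+1}$. This is nonnegative for $c+1\le h<j$, and at most $-2$ for $h=j$. So $B$ has the same nodes as $A$ and is followed by a $D$. The pair $(A,B)$ is monotone, with values $\delta_h-\delta_{c+1}$.

In both cases no node $i\le c$ is bad. Delete $A$ and $B$ to obtain $(P^-,Q^-)$. The remaining values of $\delta$ do not change.

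We check that $P^-$ is an $r$-forest. A proper prefix reaching the deletion point has height one more than a proper prefix of $P$, hence height above $-r$. Suppose that a shorter prefix has height $-r$. Then the last tree of $P$ starts strictly before $A$, at a node $i\le c$. This node has $\delta_i=p_i(P)\ge r>0=\delta_{n+1}$, so it is bad, a contradiction. Since $\delta\ge0$, the path $Q^-$ lies weakly above $P^-$ and is also an $r$-forest.

To check monotonicity, only nodes $i\le c$ need attention. Let $h$ be a node of $T_i(P^-)$ that is not in $T_i(P)$. In $P$, the heights between $i$ and $h$ are at least $-1$, measured from the start of $i$. So $T_i(P)$ is immediately followed by a node $h'$, and $h$ lies in $T_{h'}(P)$. Since $i$ is not bad, $\delta_h\ge\delta_{h'}\ge\delta_i$.

Thus $(P^-,Q^-)\in\mathcal G_r$. We have $\alpha(P^-,Q^-)\ge c$, with equality in Case 2. Inserting $(A,B)$ at $c$ restores $(P,Q)$. ∎

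*Proof of Theorem 3.* Writing $f=\alpha-c$ when $c<\alpha$, Lemma 13 reads

$$\mathcal G_{r+1}\cong(\mathcal G_r\times\mathcal G)\sqcup\{(I,f):I\in\mathcal G_r,\ 1\le f\le\alpha(I)\}.$$

In the first case the values of $\alpha$ add. In the second, $\alpha$ decreases by $f$ and one inner ascent of length $f$ is created. All existing inner ascents are preserved.

Together with (11), this is the decomposition of Lemma 5, in which $\mathcal M_1\cong\mathcal M$. Each decomposition step shortens the words. Induction on their length gives a bijection $\mathcal G\cong\mathcal M$ that preserves size and $\alpha$, and sends the lengths of inner ascents to the weights of inner faces. ∎

The enumeration of constellations by face degrees in [BS1] now applies to greedy intervals. The number of them whose upper path has $n_i$ ascents of length $i$, for each $i$, is

$$(m+1)\,m^{f-1}\frac{(mn)!}{(mn-f+2)!}\prod_{i\ge1}\frac1{n_i!}\binom{(m+1)i-1}{i-1}^{n_i},\qquad n=\sum_i i\,n_i,\quad f=\sum_i n_i.$$
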